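\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\Q{\mathbb{Q}}
\def\Qp{\mathbb{Q}_p}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\bS{\mathbf{S}}
\def\bF{\mathbf{Fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title{The isogeny theorem and the Torelli problem over $p$-adic fields}
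\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which abelian varieties over a $p$-adic field are characterized up to isogeny by their $p$-adic Tate module. We then prove a generic Torelli theorem for the $p$-adic Galois representations of curves and of hypersurfaces, under a numerical inequality, and show that it fails under the opposite inequality.
\end{abstract}

\maketitle

\section*{Introduction}

This article is devoted to one question. Let $K$ be an extension of $\Qp$ of finite degree $d$. When is a variety over $K$ determined by the action of $G_K=\Gal(\overline K|K)$ on its $p$-adic cohomology?

Over a finite field or a number field, an abelian variety is determined up to isogeny by any of its Tate modules (\cite{Ta1}, \cite{Fa}). Over $K$ the isogeny theorem holds for Tate curves (\cite{Se}, appendix to chapter IV). Its form for homomorphisms fails for some supersingular elliptic curves (\cite{LT}) and for some totally degenerate abelian surfaces (\cite{GL}). We know of no general criterion in the literature. A hyperbolic curve is recovered from its pro-$p$ fundamental group (\cite{Mo}), but we allow ourselves only the abelianization of that group. In this direction Lawrence and Venkatesh \cite{LV} proved, for suitable families, that the members with a given Galois representation form a finite or non-dense set, and Betts and Stix \cite{BS} extended their method to bad reduction. These results bound the fibres of the map from varieties to representations. We ask when the fibres are single points.

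For abelian varieties we give a complete answer, with no hypothesis on $p$, on $K$ or on the reduction. For every prime $\ell$, including $p$, put
$$
a_\ell=\dim\big(\textstyle\bigwedge^2V_\ell(A)(-1)\big)^{G_K},\qquad
s_\ell=\dim\big(\Sym^2V_\ell(A)(-1)\big)^{G_K}.
$$
Fix $\ell\neq p$. Then $a_p\le a_\ell$ and $s_p\le s_\ell$, and the number of isogeny classes over $K$ with the same $p$-adic Tate module as $A$ is (Theorem \ref{count})
$$
1\ \text{ if } s_p=s_\ell,\ a_p=a_\ell;\qquad
\aleph_0\ \text{ if } s_p=s_\ell,\ a_p<a_\ell;\qquad
2^{\aleph_0}\ \text{ if } s_p<s_\ell .
$$

Thus a Jacobian usually shares its Tate module with uncountably many isogeny classes. Our second result (Theorem \ref{torelli}) says that in large genus these classes usually contain no other Jacobian. Consider, for instance, the curves of genus $g$ with good reduction whose zeta function has a separable numerator. If
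$$
d\,(g-2)(g-3)>2g,
$$
and so for every $K$ once $g\ge7$, almost every such curve is determined by its Tate module among all curves over $K$. If the opposite strict inequality holds, almost none is. For $d\ge8$ and $g\ge10$, almost every curve is determined, whatever its reduction. There are similar statements for hypersurfaces of large degree.

Let us describe the mechanism. Up to isogeny, $A$ is obtained by glueing a special fibre $\overline A$ and a Galois representation $V$ along their common $(\varphi,N,G_K)$-module. If we rigidify both, what remains is the glueing isomorphism. It runs over a set $P$ carrying commuting actions of the unit groups of $\cA=\End(\overline A)$ and of $\cE=\End_{G_K}(V)$:
$$
\xymatrix@R=5mm@C=2mm{
& P \ar[ld]_{\cE^\times}\ar[rd]^{\cA^\times}\\
\{(A',\ \overline{A'}\simeq\overline A)\}\ar[rd] && \{(A',\ V(A')\simeq V)\}\ar[ld]\\
& \{A'\}/\text{isogeny}
}
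$$
The algebra $\cA$ is rational whereas $\cE$ is $p$-adic, and the count comes from comparing the two.

In a family with $m$ moduli, a change of glueing moves the Hodge filtration along an orbit of generic dimension $r$ inside a flag variety of dimension $d\delta$ over $\Qp$. One expects the orbit to meet the image of the period map a second time only if $r\ge d(\delta-m)$. Lawrence and Venkatesh had the idea of controlling such intersections by the Ax--Schanuel theorem. We apply it to the square of the Weil restriction of the family, where an unexpected intersection forces two of the factors to have linked monodromy. This produces an isomorphism of \emph{rational} Hodge structures, and the complex Torelli theorems then apply.
\medskip

{\it Prerequisites: Fontaine's theory, the Serre--Tate theorem and the uniformization of degenerating abelian varieties. The transcendence theorem that we use is stated in the appendix.}
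\medskip

{\it Warning: Theorem \ref{count} concerns every abelian variety. Theorem \ref{torelli} holds outside a set of measure zero, and it does not decide the borderline case $r=d(\delta-m)$.}

\section{Notation concerning filtered modules}

By a \emph{module} we mean a finite-dimensional discrete $(\varphi,N,G_K)$-module over $\Qp^{nr}$, without filtration. For a module $D$ put $D_K=(D\otimes\overline K)^{G_K}$. The morphisms between two modules form a finite-dimensional $\Qp$-vector space. Since they commute with $\varphi$, the map
\begin{equation}\label{inj}
\Hom(D,D')\otimes_{\Qp}\overline K\longrightarrow\Hom_K(D_K,D'_K)\otimes_K\overline K
\end{equation}
is injective. For a potentially semistable representation $V$ we write $D(V)=D_{pst}(V)$. Then $D(V)_K=D_{dR}(V)$ is filtered, and by \cite{Fo}
\begin{equation}\label{ff}
\Hom_{G_K}(V,V')=\{f\in\Hom(D(V),D(V'))\mid f(\Fil^\bullet)\subset\Fil^\bullet\}.
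\end{equation}
For an abelian variety or a $1$-motive, $V(\cdot)$ denotes the rational $p$-adic Tate module.

\section{Description of $1$-motives in terms of special fibres and Tate modules}

The constructions of this section and the next combine standard tools. For potentially good reduction, compare \cite{Vl}.

\subsection{The special fibre}

Let $L|\Qp$ be finite with residue field $k$. Let $\mathcal C_L$ be the isogeny category of $1$-motives $M=[Y\xrightarrow{u}E]$ over $L$ in which $Y$ is constant and $E$ is an extension of an abelian variety $B$ with good reduction by a split torus $T$. Put $Y'=X_*(T)$. The group $E$ extends to $\cO_L$ and $E(L)=E(\cO_L)T(L)$, so the valuation defines a map $v:E(L)\to Y'$.

\begin{defi}
The special fibre of $M$ is $\overline M=(Y_\Q,B_k,Y'_\Q,\nu)$, where $\nu=v\circ u$. A morphism of special fibres consists of two $\Q$-linear maps compatible with $\nu$ and a morphism up to isogeny between the abelian varieties over $k$.
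\end{defi}

The representation $V(M)$ is semistable, with graded pieces $Y'\otimes\Qp(1)$, $V(B)$ and $Y\otimes\Qp$. Their Frobenius weights are $-2,-1,0$. Hence $D_{st}(V(M))$ is canonically the direct sum $D(\overline M)$ of the $\varphi$-modules attached to $Y'$, $B_k$ and $Y$. The operator $N$ is given by $\nu$ (\cite{Ra}, \cite{CI}).

\subsection{Kummer classes}

Let $c\in H^1(L,V(E))$ define a semistable extension of $\Qp$ by $V(E)$. Applying $N$ to the lift of $1$ of weight $0$ gives an element $N(c)\in Y'\otimes\Qp$. For the Kummer class of $x\in E(L)$ this element is $v(x)$.

\begin{lemm}\label{kummer}
The Kummer map identifies $E(L)\otimes\Q$ with the group of semistable classes $c$ such that $N(c)\in Y'_\Q$.
\end{lemm}

\begin{proof}
For $B$, semistable classes are crystalline for weight reasons, and $B(L)\otimes\Q=H^1_f(L,V(B))$ by \cite[\S3]{BK}. For $T$, the statement says that $L^\times\otimes\Q$ consists of the elements of rational valuation in $H^1(L,\Qp(1))=\widehat{L^\times}\otimes\Q$. The general case follows by d\'evissage, because $E(L)\to B(L)$ is surjective and $H^0(L,V(B))=0$.
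\end{proof}

\subsection{Glueing}

Consider the category of triples $(\overline M,V,\iota)$, where $\overline M$ is a special fibre, $V$ is isomorphic to the Tate module of some object of $\mathcal C_L$, and $\iota:D(\overline M)\to D_{st}(V)$ is an isomorphism of $(\varphi,N)$-modules. A triple defines a filtration on $D(\overline M)_L$, and therefore on its subquotient of weight $-1$.

\begin{prop}\label{glue}
The functor $M\mapsto(\overline M,V(M),\mathrm{can})$ is fully faithful. A triple lies in its essential image as soon as the filtration in weight $-1$ is Lagrangian for some polarization of $B_k$.
\end{prop}

\begin{proof}
Faithfulness is clear. Let $(\overline f,f_p)$ be a morphism between the triples of $M_1$ and $M_2$. The map $f_p$ respects the weight filtrations, since $D_{st}(f_p)$ does. By Tate's theorem \cite{Ta2}, a multiple of its part of weight $-1$ comes from a morphism of $p$-divisible groups over $\cO_L$, whose reduction is the corresponding multiple of $\overline f$. The Serre--Tate theorem and formal GAGA then give $f_B:B_1\to B_2$ up to isogeny.

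The extension $E_i$ is classified by a map $X^*(T_i)\to B_i^\vee(L)$, whose Kummer class is the class of the extension $V(E_i)$. By Lemma \ref{kummer} and the existence of $f_p$, the morphism $f_B$ and the toric part of $\overline f$ extend to $f_E:E_1\to E_2$. We have $V(f_E)=f_p|_{V(E_1)}$ because $\Hom_{G_L}(V(B_1),V(T_2))=0$. Next, $f_E\circ u_1$ and $u_2\circ\overline f$ have the same Kummer classes, so they are equal. The resulting morphism $M_1\to M_2$ induces $f_p$ because $H^0(L,V(E_2))=0$.

Now let $(\overline M,V,\iota)$ satisfy the condition of the statement. The piece of weight $-1$ of $V$ comes from a $p$-divisible group $\mathcal G$ over $\cO_L$, and $\iota$ gives a quasi-isogeny $B_k[p^\infty]\to\mathcal G_k$. After replacing $B_k$ by an isogenous variety, this is an isomorphism, and Serre--Tate gives a formal lift of $B_k$. The polarization respects the filtration. By \eqref{ff}, Tate's theorem and Serre--Tate, a multiple of it lifts. So the formal lift is an abelian scheme $B$.

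The isomorphism $\iota$ identifies the two other graded pieces of $V$ with $Y'\otimes\Qp(1)$ and $Y\otimes\Qp$. The part of $V$ of weight $\le-1$ is crystalline. By Lemma \ref{kummer} for $B^\vee$, it is $V(E)$ for an extension $E$ of $B$ by $T$. Finally, each $y\in Y$ defines a semistable class $c_y\in H^1(L,V(E))$, and $N(c_y)=\nu(y)$ is rational. Lemma \ref{kummer} provides $u:Y\to E(L)\otimes\Q$.
\end{proof}

\section{Description of the abelian varieties with a given Tate module}

\subsection{The special fibre of an abelian variety}

Let $A$ be an abelian variety over $K$. Choose $L|K$ finite Galois, with group $\Delta$, over which $A$ has semistable reduction with split toric part. Uniformization (\cite{Ra}, \cite[chapters II and III]{FC}) attaches to $A_L$ an object $M$ of $\mathcal C_L$. This functor is fully faithful and preserves Tate modules and duals. Its essential image consists of the $M$ that admit a \emph{polarization}. This means a symmetric morphism $\lambda:M\to M^\vee$ that induces a polarization of $B$ and makes the form $\langle\lambda y_1,\nu y_2\rangle$ on $Y_\Q$ positive definite. These conditions can be read on $\overline\lambda$, so we may also speak of polarizations of $\overline M$.

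Let $\overline A$ be $\overline M$ with its action of $\Delta$, which is semilinear on $B_k$. Here $\nu$ is bijective, so
$$
\cA:=\End(\overline A)=\End_\Delta(Y_\Q)\times\End_\Delta(B_k)_\Q .
$$
Morphisms between such objects do not change when $L$ is enlarged. We write $D(A)=D(V(A))$.

\begin{lemm}\label{tate}
For abelian varieties $A,A'$ over $K$ and $\ell\ne p$,
$$
\Hom(\overline A,\overline{A'})\otimes\Qp=\Hom(D(A),D(A')),\qquad
\Hom(\overline A,\overline{A'})\otimes\Q_\ell=\Hom_{G_K}(V_\ell(A),V_\ell(A')).
$$
Moreover $\Hom(A,A')_\Q$ consists of the elements of $\Hom(\overline A,\overline{A'})$ that respect the Hodge filtrations.
\end{lemm}

\begin{proof}
It suffices to work over $L$ and then take $\Delta$-invariants. In both realizations a Frobenius splits the weight filtration, and the monodromy operator is $\nu$. A morphism is therefore the same thing as a graded morphism commuting with Frobenius and with $\nu$. In weight $-1$ we apply Tate's theorem over $k$ (\cite{Ta1}, and \cite{WM} at $p$). The last assertion is Proposition \ref{glue}.
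\end{proof}

\subsection{The double cosets}

Fix a polarization $\lambda_0$ of $A$. It defines a positive involution $\dagger$ on $\cA$. The $\Delta$-invariant polarizations of $\overline A$ are the $\overline\lambda_0a$ with $a\in\cA$ \emph{positive}, meaning that $a=a^\dagger$ and all eigenvalues of $a$ are positive.

Put $\cA_p=\cA\otimes\Qp=\End(D(A))$ and $\cE=\End_{G_K}(V(A))$. Thus $\cE$ is the stabilizer in $\cA_p$ of the Hodge filtration $\Fil\subset D(A)_K$. Since $\Fil$ is Lagrangian, $\cE$ is stable under $\dagger$. Set
$$
P=\{g\in\cA_p^\times\mid g^\dagger ag\in\cE\text{ for some positive }a\in\cA\}.
$$

\begin{theo}\label{cosets}
The isogeny classes of abelian varieties $A'$ over $K$ with $V(A')\simeq V(A)$ are in bijection with $\cA^\times\backslash P/\cE^\times$. The class attached to $g$ has special fibre $\overline A$ and Hodge filtration $g\Fil$.
\end{theo}

\begin{proof}
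Observe first that $g\Fil$ is Lagrangian for $\overline\lambda_0a$ if and only if $g^\dagger ag$ sends $\Fil$ into $\Fil^\perp=\Fil$, that is, lies in $\cE$.

Suppose $V(A')\simeq V(A)$. By Lemma \ref{tate}, $\Hom(\overline{A'},\overline A)\otimes\Qp$ contains an isomorphism. By density, so does $\Hom(\overline{A'},\overline A)$. Such an isomorphism carries the Hodge filtration of $A'$ to $g\Fil$ for some $g\in\cA_p^\times$. Since $A'$ has a polarization, $g\in P$. By Lemma \ref{tate} again, $g_1$ and $g_2$ come from isogenous varieties if and only if $g_1\Fil\in\cA^\times g_2\Fil$, that is, $g_1\in\cA^\times g_2\cE^\times$.

Conversely let $g\in P$, with $a$ as in the definition. By Proposition \ref{glue}, the triple $(\overline M,V(A),\mathrm{can}\circ g^{-1})$ comes from some $M'\in\mathcal C_L$, and $\overline\lambda_0a$ lifts to a morphism $M'\to M'^\vee$. This lift is a polarization, so $M'$ uniformizes an abelian variety $A'_L$.

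The triple carries a descent datum to $K$, because $g$ commutes with $\Delta$. By full faithfulness $A'_L$ carries a descent datum in the isogeny category. Such a datum is effective: averaging over $\Delta$ defines an idempotent of $\End(\Res_{L/K}A'_L)_\Q$, and its image is the descended variety (cf. \cite[\S8]{Ri}). This variety has special fibre $\overline A$ and filtration $g\Fil$. By \eqref{ff}, $g$ identifies $V(A)$ with its Tate module.
\end{proof}

\section{The number of isogeny classes}

Write $\cA=\cA^+\oplus\cA^-$ and $\cE=\cE^+\oplus\cE^-$ for the decompositions under $\dagger$. By Lemma \ref{tate}, the integers of the introduction are
$$
a_\ell=\dim_\Q\cA^+,\quad s_\ell=\dim_\Q\cA^-\quad(\ell\ne p),\qquad a_p=\dim_{\Qp}\cE^+,\quad s_p=\dim_{\Qp}\cE^-.
$$

\begin{theo}\label{count}
Let $A$ be an abelian variety over $K$ and let $\ell\neq p$. The set of isogeny classes of abelian varieties $A'$ over $K$ with $V(A')\simeq V(A)$
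\begin{enumerate}
\item has one element if $s_p=s_\ell$ and $a_p=a_\ell$;
\item is countably infinite if $s_p=s_\ell$ and $a_p<a_\ell$;
\item has the cardinality of the continuum if $s_p<s_\ell$.
\end{enumerate}
\end{theo}

\begin{proof}
In case (1) we have $\cE=\cA_p$, so there is a single double coset.

In case (3) choose $x\in\cA_p^-\setminus\cE$. For small $t\in\Qp$, the element $g_t=\exp(tx)$ satisfies $g_t^\dagger g_t=1$, so it lies in $P$. If $g_t^{-1}g_{t'}\in\cE$, then its logarithm $(t'-t)x$ lies in $\cE$, so $t=t'$. Thus $P/\cE^\times$ has the cardinality of the continuum. The group $\cA^\times$ is countable, which gives (3).

In case (2) we have $\cA_p^-\subset\cE\ne\cA_p$.

\emph{The set is countable.} Fix a positive $a$ and let $P_a=\{g\in\cA_p^\times\mid g^\dagger ag\in\cE\}$. It suffices to show that the cosets $g\cE^\times$ are open in $P_a$. Let $g\in P_a$ and $c=g^\dagger ag\in\cE^\times$. The involution $x^*=c^{-1}x^\dagger c$ preserves $\cE$, and its skew elements form the space $c^{-1}\cA_p^-\subset\cE$. Suppose $gh\in P_a$ with $h$ close to $1$. Then $h^*h\in\cE$, so $w=(h^*h)^{1/2}\in\cE$. The element $hw^{-1}$ is $*$-unitary and close to $1$. Its logarithm is $*$-skew, hence in $\cE$. Therefore $h\in\cE^\times$.

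\emph{The set is infinite.} Choose $x\in\cA^+\setminus\cE$. Since $\dagger$ is positive, $R=\Q[x]$ is an \'etale algebra. For $t\in\Q$ small both in $\mathbb R$ and in $\Qp$, the element $1+tx$ is positive, and $g_t=(1+tx)^{-1/2}\in R_p$ lies in $P$.

The field of definition of the subspace $g\cE\subset\cA\otimes_\Q\Qp$ is finitely generated over $\Q$ and depends only on the double coset of $g$. Suppose that there are finitely many double cosets. Then all the subspaces
$$
g_t\cE\cap R_p=g_t(\cE\cap R_p)
$$
are defined over one finitely generated field $k_1\subset\Qp$. As $\cE\cap R_p$ is a proper subalgebra of $R_p$, there are two distinct homomorphisms $\sigma,\tau:R_p\to\overline{\Q}_p$ that agree on it. Pick a $k_1$-rational vector $y\in g_t(\cE\cap R_p)$ with $\tau(y)\ne0$. Then
$$
\sigma(g_t)/\tau(g_t)=\sigma(y)/\tau(y)\in k_1(\sigma x,\tau x).
$$
Hence $(1+t\,\sigma x)(1+t\,\tau x)$ is a square in the number field $\overline\Q\cap k_1(\sigma x,\tau x)$, for all our $t$. Since $\sigma x\ne\tau x$, this polynomial is not a square in $\overline\Q[t]$. This contradicts Hilbert's irreducibility theorem, because the rational points of a Hilbert subset of a number field are dense in $\mathbb R\times\Qp$.
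\end{proof}

\begin{coro}\label{crit}
The variety $A$ is determined up to isogeny by $V_p(A)$ if and only if $\End(A)\otimes\Q_\ell=\End_{G_K}(V_\ell(A))$ for one, or for every, $\ell\ne p$.
\end{coro}

\begin{proof}
By Lemma \ref{tate}, $\End(A)_\Q=\cA\cap\cE$. So both conditions say that $\cE=\cA_p$.
\end{proof}

\begin{rema}
For an elliptic curve $a_p=a_\ell=1$. By Corollary \ref{crit} it is determined in exactly two cases. Either the image of $G_K$ in $\mathrm{GL}(V_\ell)$ is not abelian, or the curve has complex multiplication over $K$ and this image is not scalar.
\end{rema}

\begin{rema}
Case (2) occurs over every $K$. Let $L|K$ be quadratic with character $\chi$. Take $q\in K$ with $0<|q|<1$, and $w\in L$ of norm $1$ and of infinite order. Let $A$ be the totally degenerate surface with lattice $Y=\Z\oplus\Z(\chi)$ and period matrix $\left(\begin{smallmatrix}q&w\\ w&q\end{smallmatrix}\right)$. Then $\cA=\cA^+=\Q\times\Q$. Its nontrivial idempotents do not lift to $A$, because $w$ has infinite order.
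\end{rema}

\section{Notation concerning families}

\subsection{Hypotheses}

The following data are defined over $\Q$. Let $H$ be a smooth geometrically connected variety with a proper action of a connected linear group $\Gamma$, admitting a geometric quotient $H/\Gamma$ of dimension $m>0$. Let $X\to H$ be a $\Gamma$-equivariant smooth projective polarized family of relative dimension $n$.

The primitive cohomology of degree $n$ has some rank $b$ and carries the cup product form. Let $G=\mathrm{Sp}_b$ or $\mathrm{SO}_b$, according to the parity of $n$. Let $\Fl$ be the variety of self-dual filtrations with the given Hodge numbers, and let $\delta=\dim\Fl$. We consider two hypotheses.
\begin{itemize}
\item[(H1)] The connected algebraic monodromy group over $H_\C$ is $G$. It is almost simple, not of type $D_4$, and transitive on $\Fl$.
\item[(H2)] The generic stabilizer in $\Gamma$ is trivial. For very general $s\in H(\C)$, every $s'\in H(\C)$ with $H^n(X_{s'},\Q)_{prim}\simeq H^n(X_s,\Q)_{prim}$ as Hodge structures lies in the orbit of $s$.
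\end{itemize}
We assume (H1) from now on. For $s\in H(K)$ put $V_s=H^n(X_{s,\overline K},\Qp)_{prim}$.

A \emph{slice} is a smooth geometrically connected locally closed subvariety $S$ of $H_K$, or of $H_\C$, such that $\Gamma\times S\to H$ is \'etale. Every rational point lies on a slice. A slice has dimension $m$, meets each orbit in a finite set, and has connected monodromy group $G$.

\subsection{The period map}

We use the following theorem of Betts and Stix, which rests on the work of Shimizu \cite{Sh}.

\begin{theo}[{\cite[\S3]{BS}}]\label{const}
Let $X\to S$ be a smooth proper morphism of smooth $K$-varieties and let $s_0\in S(K)$. For $s$ in a small enough ball $\Omega\subset S(K)$ around $s_0$, the Gauss--Manin parallel transport $H^n_{dR}(X_{s_0})\to H^n_{dR}(X_s)$ is induced by an isomorphism between the modules attached to $H^n(X_{s_0,\overline K},\Qp)$ and $H^n(X_{s,\overline K},\Qp)$.
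\end{theo}

Parallel transport respects cup products and primitive parts. So on such a ball $\Omega$ in a slice we have a fixed module $D=D(V_{s_0})$ with a perfect pairing, and an analytic map $\Phi:\Omega\to\Fl(K)$, such that the filtered module of $V_s$ is $(D,\Phi(s))$. We call $\Omega$ a \emph{small ball}. Countably many sets $\Gamma(K)\Omega$ cover $H(K)$.

Put $\bS=\Res_{K/\Qp}S$ and $\bF=\Res_{K/\Qp}\Fl$. Let $J$ be the algebraic group over $\Qp$ of isometries in $\End(D)$. It acts on $\bF$.

\begin{defi}
We denote by $r(s_0)$ the maximal dimension of an orbit of $J$ on $\bF$.
\end{defi}

The function $r$ is locally constant on $H(K)$, and $r\le\dim J\le\dim G$ by \eqref{inj}.

Fix a field embedding $\Qp\subset\C$. Then $\bS_\C=\prod_\tau S_\tau$ and $\bF_\C\simeq\Fl_\C^d$, where $\tau$ runs through the $\Qp$-embeddings of $K$ into $\C$. The Taylor series of $\Phi$ at a point is determined by the Gauss--Manin connection and the Hodge bundles. As in \cite[\S3]{LV}, it therefore becomes over $\C$ the Taylor series of the product of the complex period maps of the $S_\tau$.

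\subsection{Thin sets}

A subset of a $\Qp$-analytic manifold is \emph{thin} if it lies in a countable union of locally closed submanifolds of positive codimension. A thin set has measure zero. By \emph{almost every} point we mean every point outside a thin set. If $\Sigma\subset\Omega$ is thin, so is $\Gamma(K)\Sigma\subset H(K)$.

\begin{lemm}\label{section}
Let $\mathcal T$ be an analytic subset of a second countable $\Qp$-analytic manifold, and let $\pi$ be an analytic map from this manifold to $\Omega$. For almost every $s\in\Omega$, each point of $\mathcal T$ above $s$ lies on a local analytic section of $\pi$ with values in $\mathcal T$.
\end{lemm}

\begin{proof}
Locally $\mathcal T$ is the set of $\Qp$-points of an affinoid space. By noetherian induction this space is a finite union of smooth locally closed subspaces on which $\pi$ has constant rank. Where the rank is less than $\dim\Omega$, the image is thin by the constant rank theorem. On the other strata $\pi$ is a submersion.
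\end{proof}

\begin{lemm}\label{dense}
The inverse image under $\Phi$ of a proper closed subvariety of $\bF$ is thin.
\end{lemm}

\begin{proof}
It is an analytic subset of $\Omega$. By Lemma \ref{section} it is thin unless it has an interior point. In that case the Taylor series of $\Phi$ factors through the subvariety, and so does the complex period map. This contradicts Theorem \ref{AS} applied to an open subset of $\bS_\C$, whose monodromy group is $G^d$.
\end{proof}

\section{Isomorphisms of representations in terms of orbits}

Let $(\Omega,D,\Phi)$ and $(\Omega',D',\Phi')$ be two small balls. Let $I$ be the variety of isomorphisms $D\to D'$, an open subset of the affine space $\Hom(D,D')$ over $\Qp$. By \eqref{ff},
\begin{equation}\label{orb}
V_s\simeq V_{s'}\iff f\Phi(s)=\Phi'(s')\ \text{ for some }f\in I(\Qp).
\end{equation}
Such an $f$ need not respect the pairings. Let $I_1\subset I$ be the variety of isometries. It is empty or a torsor under $J$.

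\begin{lemm}\label{isom}
Let $F\in\bF(\C)$ and $F'\in\bF'(\C)$. If $F'\in I(\C)F$, then $F'\in I_1(\C)F$. Consequently
$$
Z=\{(F,F')\mid F'\in I(\C)F\}\subset\bF_\C\times\bF'_\C
$$
is a constructible set whose fibres over $\bF'_\C$ have dimension at most the value of $r$ on $\Omega$.
\end{lemm}

\begin{proof}
Suppose $fF=F'$, and let $f^\dagger$ be the adjoint of $f$. Both filtrations are self-dual, so the invertible symmetric element $f^\dagger f\in\End(D)\otimes\C$ preserves $F$. It has a square root $w$ that is a polynomial in $f^\dagger f$. Then $fw^{-1}$ is an isometry sending $F$ to $F'$. The nonempty fibres of $Z$ are thus orbits of $J$.
\end{proof}

\section{The Torelli theorem}

For $\alpha\in\Aut(K|\Qp)$, the fibre $X_{\alpha(s)}$ is the conjugate of $X_s$ by $\alpha$.

\begin{theo}\label{torelli}
For almost every $s\in H(K)$ the following holds.
\begin{enumerate}
\item Assume (H2) and $r(s)<d(\delta-m)$. If $s'\in H(K)$ and $V_{s'}\simeq V_s$, then $X_{s'}\simeq X_{\alpha(s)}$ over $K$ for some $\alpha\in\Aut(K|\Qp)$.
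\item If in addition $r(s)<d\delta/2$, then $X_{s'}\simeq X_s$ over $K$.
\item If $r(s)>d(\delta-m)$, the points $s'\in H(K)$ with $V_{s'}\simeq V_s$ meet continuum many orbits of $\Gamma(\overline K)$.
\end{enumerate}
\end{theo}

\subsection{The statement over the complex numbers}

\begin{prop}\label{complex}
Assume (H2). Let $\bS=\prod_{i=1}^dS_i$ and $\bS'=\prod_{j=1}^dS'_j$ be products of complex slices, with local period maps $\Phi,\Phi'$ near points $x,x'$. Let $Z\subset\Fl^d\times\Fl^d$ be constructible, with fibres over the second factor of dimension at most $r<d(\delta-m)$. Suppose there is a holomorphic germ $\sigma:(\bS,x)\to(\bS',x')$ with $(\Phi(t),\Phi'(\sigma t))\in Z$ for all $t$. Then $x_i$ and $x'_j$ lie in the same $\Gamma$-orbit for some $i,j$.
\end{prop}

\begin{proof}
Let $W\subset\bS\times\bS'$ be the Zariski closure of the graph of $\sigma$. It is irreducible, contains $(x,x')$ and dominates $\bS$. Let $W^\circ$ be its smooth locus, and let $U$ be a small connected open subset of the graph contained in $W^\circ$. Then $U$ is Zariski dense in $W$ and has dimension $dm$.

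On $W^\circ$ we have the variations of Hodge structure $\mathbb V_i$ and $\mathbb V'_j$ pulled back from the slices. The connected monodromy group $\Mon\subset G^d\times G^d$ of their sum is semisimple (\cite[\S4.2]{De}). It surjects onto the first factor $G^d$ because $W$ dominates $\bS$. With $\mathfrak g=\Lie G_\C$, we can therefore write
$$
\Lie\Mon_\C=\mathfrak m_1\oplus\mathfrak m_2,
$$
where $\mathfrak m_2$ is the kernel of the first projection and the ideal $\mathfrak m_1$ projects isomorphically onto $\mathfrak g^d$.

\emph{First step: $\mathfrak m_1$ acts nontrivially on some $\mathbb V'_j$.} Otherwise $\Mon=G^d\times\Mon_2$, and the orbit of a period point under $\Mon(\C)$ has the form $\Fl^d\times\check D_2$. Let $Z'$ be the Zariski closure of the period image of $U$ in this orbit. It is irreducible, and the constructible set $Z\cap Z'$ is dense in it. Hence $\dim Z'\le\dim\check D_2+r$. Theorem \ref{AS} gives
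$$
dm\ \ge\ \dim W-\dim U\ \ge\ d\delta+\dim\check D_2-\dim Z'\ \ge\ d\delta-r,
$$
contrary to the hypothesis on $r$.

\emph{Second step: an isomorphism of Hodge structures.} Some simple factor of $\mathfrak m_1$, say the $i$-th, maps nontrivially to the copy of $\mathfrak g$ acting on $\mathbb V'_j$. This map is an isomorphism. The other simple factors of $\Lie\Mon_\C$ commute with its image, so they act trivially on $\mathbb V'_j$. They also act trivially on $\mathbb V_i$.

Outside type $D_4$, every automorphism of $\mathfrak g$ preserves the class of the standard representation. So $\Hom(\mathbb V_i,\mathbb V'_j)^{\Mon}$ is a line, spanned by an isomorphism. It is defined over $\Q$ because $\Mon$ is. By the theorem of the fixed part (\cite[\S4.1]{De}) on a finite \'etale cover of $W^\circ$, this line is a Hodge substructure at every point. Having rank one and weight zero, it has type $(0,0)$. Thus $\mathbb V_i$ and $\mathbb V'_j$ have isomorphic rational Hodge structures at every point of $W^\circ$.

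\emph{Third step: conclusion.} The map $\Gamma\times W^\circ\to H_\C$, $(\gamma,y)\mapsto\gamma y_i$, is dominant. By (H2), the coordinates $y_i$ and $y'_j$ of a very general point of $W^\circ$ lie in the same orbit. The action is proper, so this is a closed condition. It therefore holds on all of $W$, and in particular at $(x,x')$.
\end{proof}

\subsection{Proof of (1)}

It suffices to treat $s\in\Omega$ and $s'\in\Omega'$ for one pair of small balls, with $r<d(\delta-m)$ on $\Omega$. Apply Lemma \ref{section} to
$$
\mathcal T=\{(t,t',f)\in\Omega\times\Omega'\times I(\Qp)\mid f\Phi(t)=\Phi'(t')\}.
$$
Let $s$ lie outside the resulting thin set, and suppose $V_{s'}\simeq V_s$. By \eqref{orb} there are $\Qp$-analytic germs $\sigma$ and $f$ at $s$ with
$$
\sigma(s)=s',\qquad f(t)\Phi(t)=\Phi'(\sigma(t)).
$$
Extend the coefficients of their Taylor series to $\C$. The series of $\Phi$ and $\Phi'$ converge over $\C$, so we obtain a formal solution of a system of complex analytic equations. By Artin's approximation theorem \cite{Ar}, the system has a convergent solution with the same constant terms. Lemma \ref{isom} and Proposition \ref{complex} now give two $\Qp$-embeddings $\tau,\tau':K\to\C$ such that $\tau(s)$ and $\tau'(s')$ lie in the same orbit.

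Let $[s]$ be the image of $s$ in $(H/\Gamma)(K)$. On the dense open set where stabilizers are trivial, $H\to H/\Gamma$ is a smooth map of smooth varieties. There are finitely many fields between $\Qp$ and $K$, and $m>0$. So after removing another thin set we may assume that $s$ has trivial stabilizer and that $[s]$ generates $K$ over $\Qp$.

The equality $\tau[s]=\tau'[s']$ then gives $\tau(K)\subset\tau'(K)$. Thus $\alpha=\tau'^{-1}\tau$ is an automorphism of $K$, and $[s']=[\alpha(s)]$. The element of $\Gamma(\overline K)$ carrying $\alpha(s)$ to $s'$ is unique, hence $K$-rational.\qed

\subsection{Proof of (2)}

Let $\alpha\ne1$, and let $\Omega$ be a small ball such that $\Omega'=\alpha(\Omega)$ is also small. Suppose that the set of $s\in\Omega$ with $V_{\alpha(s)}\simeq V_s$ is not thin. It suffices to show that $r\ge d\delta/2$ on $\Omega$.

Conjugation by $\alpha$ on de Rham cohomology defines an isomorphism of $\Qp$-varieties $\Theta:\bF\to\bF'$ with $\Phi'(\alpha(s))=\Theta\Phi(s)$. Over $\C$ it maps the factor of index $\tau\alpha$ to the factor of index $\tau$. By \eqref{orb} and Lemmas \ref{dense} and \ref{isom}, the variety
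$$
\{(f,F)\in I_{1,\C}\times\bF_\C\mid fF=\Theta F\}
$$
dominates $\bF_\C$. Choose a local holomorphic section $F\mapsto f_0\,j(F)$ near a point $F_0$, with $j(F)\in J(\C)$ and $j(F_0)=1$. Then $f_0^{-1}\Theta F=j(F)F$.

Let $\theta$ be the differential of $f_0^{-1}\Theta$ at $F_0$. Differentiating the last identity shows that the image of $\theta-1$ is tangent to the orbit $J\cdot F_0$. The tangent space at $F_0$ is a sum of $d$ spaces of dimension $\delta$, which $\theta$ permutes in cycles of length at least $2$. A fixed vector of $\theta$ is determined by one component in each cycle. Hence $\theta-1$ has rank at least $d\delta/2$.\qed

\subsection{Proof of (3)}

Consider $\Psi:\Omega\times J(\Qp)\to\bF(\Qp)$, $(t,g)\mapsto g\Phi(t)$. Its rank at $(t,g)$ does not depend on $g$. For almost every $s$, this rank is constant near $(s,1)$, and the orbit of $\Phi(s)$ has dimension $r$ (Lemma \ref{dense}). Near $(s,1)$ the fibre of $\Psi$ is then a manifold of dimension at least
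$$
dm+\dim J-d\delta>\dim J-r.
$$
The right-hand side is the dimension of the stabilizer of $\Phi(s)$. So the fibre has a tangent vector with nonzero projection to $\Omega$, and its image in $\Omega$ contains an analytic curve. By \eqref{orb}, $V_t\simeq V_s$ for every $t$ on this curve. Each orbit meets $\Omega$ in a finite set, which proves (3).\qed

\section{The case of curves}

Let $H$ be the Hilbert scheme of smooth tricanonical curves of genus $g\ge2$, with $\Gamma=\mathrm{PGL}_{5g-5}$. Every smooth projective curve of genus $g$ over $K$ comes from a point of $H(K)$. Here $V_s$ is dual to the Tate module of the Jacobian, and
$$
G=\mathrm{Sp}_{2g},\qquad\delta=\tfrac12g(g+1),\qquad m=3g-3,\qquad\delta-m=\tfrac12(g-2)(g-3).
$$
Hypothesis (H1) is classical. For $g\ge4$, (H2) is the theorem of Bardelli and Pirola \cite{BP}: a complex curve whose Jacobian is isogenous to that of a very general curve $C$ is isomorphic to $C$.

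Call a curve over $K$ \emph{determined} if every curve over $K$ with an isomorphic rational $p$-adic Tate module is isomorphic to it over $K$.

\begin{coro}
Consider the curves of genus $g\geq 2$ over $K$ with good reduction whose zeta function has a separable numerator.
\begin{itemize}
\item If $d(g-2)(g-3)>2g$, almost all of them are determined.
\item If $d(g-2)(g-3)<2g$, almost every one shares its Tate module with continuum many geometrically non-isomorphic curves.
\end{itemize}
\end{coro}

\begin{proof}
Let $K_0\subset K$ be the maximal unramified subfield and let $f=[K_0:\Qp]$. Then $\End(D)\otimes K_0$ is the commutant of the linear map $\varphi^f$ on crystalline cohomology. This map is a symplectic similitude with distinct eigenvalues, so $J^\circ$ is a torus of dimension $g$. It acts on $\bF$ with finite kernel, whence $r=g$. We apply Theorem \ref{torelli}. In the first case $g\ge4$, so (H2) holds and $g<d\delta/2$.
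\end{proof}

The only pairs $(d,g)$ left undecided by this corollary are $(1,6)$ and $(4,4)$.

\begin{coro}
Suppose that $d\ge8$ and $g\ge10$, or that $d\ge37$ and $g\ge4$. Then almost every curve of genus $g$ over $K$ is determined, with no condition on its reduction.
\end{coro}

\begin{proof}
We have $r\le\dim G=g(2g+1)$. In the stated ranges this is smaller than both $d\delta/2$ and $d(\delta-m)$.
\end{proof}

\begin{coro}
Over $\Qp$, almost no Mumford curve of genus $g\ge2$ is determined. If $d\ge2$ and $g\ge8$, almost every Mumford curve of genus $g$ over $K$ is determined.
\end{coro}

\begin{proof}
The Jacobian has split toric reduction. By Lemma \ref{tate}, $J$ is the orthogonal group of the monodromy pairing on $Y\otimes\Qp$. It acts on the big cell of $\Fl$ as $\mathrm O_g$ acts on symmetric matrices, with finite generic stabilizer. So $r=\frac12g(g-1)$. This is larger than $\delta-m$ and smaller than $\delta$. For $g\ge8$ it is also smaller than $2(\delta-m)$.
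\end{proof}

\section{The case of hypersurfaces}

Fix $n\ge2$. Let $H$ be the space of smooth hypersurfaces of degree $e$ in $\mathbb P^{n+1}$, with $\Gamma=\mathrm{PGL}_{n+2}$. For large $e$, (H1) follows from \cite{Be}. Hypothesis (H2) is then the generic Torelli theorem of Donagi \cite{Do}, in its form with rational coefficients (\cite{Vo}).

\begin{coro}
There is an integer $e_0(n)$, independent of $p$ and $K$, such that the following holds for $e\ge e_0(n)$. Consider either
\begin{itemize}
\item all smooth hypersurfaces of degree $e$ in $\mathbb P^{n+1}_K$, if $d\ge9$; or
\item for any $d$, those with good reduction whose Frobenius has distinct eigenvalues on primitive cohomology.
\end{itemize}
Then almost every such hypersurface is determined, among all smooth hypersurfaces of degree $e$ in $\mathbb P_K^{n+1}$, by the representation of $G_K$ on its primitive $p$-adic cohomology.
\end{coro}

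\begin{proof}
The primitive Hodge number $h_i=h^{n-i,i}$ counts the points of $\{1,\dots,e-1\}^{n+2}$ with sum $(i+1)e$. As $e\to\infty$ we get $b\sim e^{n+1}$ and $h_i/b\to\rho_{n+2}(i+1)$, where $\rho_k$ is the density of a sum of $k$ independent uniform variables on $[0,1]$.

Let $c$ be the limiting proportion of the middle Hodge number, with $c=0$ for odd $n$. Then $c\le\max\rho_4=2/3$. By Hodge symmetry,
$$
\lim\sum_i(h_i/b)^2\le c^2+\tfrac12(1-c)^2\le\tfrac12 .
$$
Therefore
$$
\delta=\tfrac14\Big(b^2-\sum_ih_i^2\Big)+O(b)\ge\tfrac18b^2-o(b^2),\qquad m=O(b),\qquad\dim G=\tfrac12b^2+O(b).
$$
In the first case $r\le\dim G$ and $d\ge9$. In the second case $r\le\dim\End(D)\le b$. In both cases $r<d\delta/2<d(\delta-m)$ for large $e$, and Theorem \ref{torelli} applies.
\end{proof}

\appendix

\section{The Ax--Schanuel theorem, after Bakker and Tsimerman}

Let $W$ be a smooth connected complex variety carrying a polarized variation of $\Z$-Hodge structure, with connected algebraic monodromy group $\Mon$. A local period map $\Phi$ takes its values in a single orbit $\check D$ of $\Mon(\C)$, and this orbit is a flag variety.

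\begin{theo}[{\cite[Theorem 1.1]{BT}}]\label{AS}
Let $U\subset W$ be a connected locally closed complex submanifold that is Zariski dense in $W$ and lies in the domain of $\Phi$. If $\Phi(U)$ is contained in a closed algebraic subvariety $Z\subset\check D$, then
$$
\dim W-\dim U\ \ge\ \dim\check D-\dim Z.
$$
\end{theo}

This is the case of the subvariety $W\times Z\subset W\times\check D$ in the cited theorem. Indeed, if the inequality failed, $U$ would lift to a component of excess dimension of the intersection of $W\times Z$ with the graph of the period map. Such a component projects into a proper weak Mumford--Tate subvariety of $W$, so $U$ could not be Zariski dense.

\end{document}
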